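\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{con}[thm]{Construction}
\newtheorem{warn}[thm]{Warning}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\fd}{\mathfrak{d}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sd}{Sd}
\DeclareMathOperator{\Ex}{Ex}
\DeclareMathOperator{\Fun}{Fun}

\title[Generating sifted colimits]{Sifted colimits are not generated by filtered colimits and geometric realizations}
\author{Claude}
\date{Autonomous unpublished manuscript}

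\begin{document}

\begin{abstract}
Sifted colimits in $\infty$-categories are often described as combinations of filtered colimits and geometric realizations. We show that this description fails in the absence of coproducts, both for the existence and for the preservation of colimits. A counterexample is indexed by the opposite of the monoid of injective self-maps of the natural numbers.

We also determine how much has to be added. The least size of a family of sifted shapes which, together with filtered colimits, generates all sifted colimits is the dominating number $\fd$. In particular, no countable list of countable sifted shapes suffices.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Sifted colimits are the colimits which commute with finite products of spaces. They therefore appear wherever algebraic structures are studied up to coherent homotopy, for example in the theory of algebras over operads and in the construction of non-abelian derived functors. The two basic examples are filtered colimits and \emph{geometric realizations}, i.e., colimits of shape $\Delta\op$.

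In practice these two examples are treated as generators. The justification is a theorem of Joyal \cite{Joy} and Lurie \cite[Cor.~5.5.8.17]{HTT}: a functor with \emph{cocomplete} domain preserves sifted colimits as soon as it preserves filtered colimits and geometric realizations. The proof uses coproducts in the domain, and coproducts are not sifted colimits. This leaves the following problem. Does every $\infty$-category with filtered colimits and geometric realizations have all sifted colimits, and does every functor between such $\infty$-categories which preserves the former also preserve the latter? In the terminology of Albert--Kelly \cite{AK}, one asks whether the sifted shapes form the \emph{closure} of the filtered shapes and $\Delta\op$. See Rezk \cite{Rez} for such closures in the setting of $\infty$-categories and for a discussion of the sifted case. We are not aware of an earlier answer.

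More is known for ordinary categories, where siftedness is a weaker condition (here called \emph{$1$-siftedness}) and reflexive coequalizers replace geometric realizations. The analogous statement holds in the presence of finite coproducts by Ad\'amek--Rosick\'y \cite{AR} and in the presence of pullbacks by Chen \cite{Chen}. It fails in general by Ad\'amek--Rosick\'y--Vitale \cite{ARV}. This does not decide the above problem, because a $1$-sifted category need not be sifted as an $\infty$-category. Already the shape of reflexive coequalizers is not.

In this paper we answer both parts of the problem negatively. The opposite of the monoid of injections $\NN\to\NN$ turns out to be sifted. The category of non-zero commutative rings and surjective homomorphisms has filtered colimits and geometric realizations, but lacks a colimit of this shape. After adding the zero ring it has all connected colimits, and the functor which detects the zero ring is a counterexample for preservation (Theorem~\ref{thm:rings}).

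One might hope to repair the statement by adding a few more shapes. Our main result (Theorem~\ref{thm:main}) says exactly how many are needed. Recall that the \emph{dominating number} $\fd$ is the least cardinality of a set of functions $\NN\to\NN$ such that every function is eventually bounded by one of them. It satisfies
\[
\aleph_1\leq\fd\leq 2^{\aleph_0}.
\]
We show that filtered colimits and a family of sifted shapes of total size less than $\fd$ never generate all sifted colimits. This remains true if $1$-sifted shapes are allowed, so it also strengthens the negative result of \cite{ARV}. On the other hand, we construct $\fd$ countable sifted categories which do suffice, and they can be combined into a single sifted category of size $\fd$.

Our setup resembles Groth's study of morphisms of derivators \cite[\S\S2--5]{Gro}, in which sifted colimits are not considered. There, the preservation of colimits is reduced to a statement about the cocone construction $A\mapsto A^\rhd$, and the class of shapes preserved by a fixed morphism is analyzed through its closure properties. We apply the cocone construction to the ambient category and study the shapes preserved by the projection $\cC^\rhd\to[1]$. This gives the negative results, while closure properties (in \S\ref{sec:der}, those of \cite{Gro}) give the positive ones. The additional ingredient is a variant of the small object argument which produces sifted categories. Each cell is attached along a long collar, so that diagrams with few morphisms cannot detect it. The rate at which the collars grow is the source of the number $\fd$.

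The paper is organized as follows. In \S\ref{sec:cocones} we collect closure properties and a criterion in terms of cocones. In \S\ref{sec:inj} we give the explicit counterexample, and in \S\ref{sec:der} we show that there is no such counterexample among morphisms of derivators. In \S\ref{sec:cells} we introduce cells with collars. In \S\ref{sec:lower} we use them to build sifted categories and prove the lower bound. In \S\ref{sec:final} we construct final functors from these categories to all countable sifted $\infty$-categories. The main theorem is deduced in \S\ref{sec:main}.

\textbf{Prerequisites.} We use the basic language of quasi-categories as in \cite{HTT} and identify ordinary categories with their nerves. Shapes of diagrams are small. The \emph{size} of a simplicial set, or of a set of simplicial sets, is the total number of simplices, and `countable' refers to this number. We say \emph{final} for what is called cofinal in \cite{HTT}, and \emph{initial} for the dual notion. Thus $u\colon K\to J$ is final if and only if all $K\times_JJ_{x/}$ are weakly contractible \cite[Thm.~4.1.3.1]{HTT}. Derivators occur only in \S\ref{sec:der}. For the cardinal $\fd$ we refer to \cite{Bla}.

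\section{Colimiting cocones and closure properties}\label{sec:cocones}

In this section we make the problem precise and set up one tool for positive results and one for negative results.

\begin{defn}
\begin{enumerate}
\item An $\infty$-category $J$ is \textbf{sifted} if it is non-empty and the $\infty$-category of cospans $J_{a/}\times_JJ_{b/}$ is weakly contractible for all $a,b\in J$.
\item An ordinary category is \textbf{$1$-sifted} if it is non-empty and all its categories of cospans are connected.
\end{enumerate}
\end{defn}

Connected categories are non-empty by convention, and `sifted' always refers to (i), also for ordinary categories. A sifted $\infty$-category $J$ is weakly contractible \cite[Prop.~5.5.8.7]{HTT}. Its homotopy category $hJ$ is $1$-sifted, since every cospan in $hJ$ lifts to $J$. In an ordinary category, diagrams, cocones, and colimits of shape $J$ are the same as those of shape $hJ$.

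\begin{defn}
A class $\Phi$ of shapes \textbf{generates} a shape $J$ if every $\infty$-category with colimits of all shapes in $\Phi$ has colimits of shape $J$, and if every functor between two such $\infty$-categories which preserves the former also preserves the latter.
\end{defn}

\begin{lem}\label{lem:closure}
Let $\Phi$ be a class of shapes which contains the filtered categories.
\begin{enumerate}
\item If $K\to J$ is final and $\Phi$ generates $K$, then $\Phi$ generates $J$.
\item If $J$ is a directed union of simplicial subsets $J_\alpha$ which are generated by $\Phi$, then $\Phi$ generates $J$.
\end{enumerate}
\end{lem}
\begin{proof}
Restriction along a final functor does not change colimits \cite[Prop.~4.1.1.8]{HTT}. In (ii), a colimit over $J$ is the directed colimit of the colimits over the $J_\alpha$ \cite[Rmk.~4.2.3.9, Cor.~4.2.3.10]{HTT}. Both descriptions are compatible with functors.
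\end{proof}

\begin{lem}\label{lem:countable}
Every small sifted $\infty$-category $J$ is the directed union of those countable simplicial subsets which are sifted $\infty$-categories.
\end{lem}
\begin{proof}
It suffices to enlarge a non-empty countable $X_0\subseteq J$ to such a subset. The simplicial set $X(a,b)=X_{a/}\times_XX_{b/}$ is countable if $X$ is, and its formation commutes with directed unions in $X$. Given a countable $X_m$, we can hence choose a countable $X_{m+1}\supseteq X_m$ with the following properties. It contains a filler for every inner horn in $X_m$. For all vertices $a,b\in X_m$, the simplicial set $X_{m+1}(a,b)$ is non-empty, and every finite subcomplex of $X_m(a,b)$ is null-homotopic in it. The union of the $X_m$ is a countable sifted $\infty$-category.
\end{proof}

\begin{con}
For an ordinary category $\cC$, let $\cC^\rhd$ be the result of adjoining a new terminal object $\infty$. We denote by
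\[
\chi\colon\cC^\rhd\to[1]=(0<1)
\]
the functor which sends $\cC$ to $0$ and $\infty$ to $1$.
\end{con}

\begin{prop}\label{prop:test}
Let $\cC$ be an ordinary category such that $\cC^\rhd$ has all connected colimits. The following are equivalent for a connected shape $J$.
\begin{enumerate}
\item Every diagram $J\to\cC$ admits a cocone in $\cC$.
\item The category $\cC$ has colimits of shape $J$.
\item The functor $\chi$ preserves colimits of shape $J$.
\end{enumerate}
\end{prop}
\begin{proof}
There is no morphism from $\infty$ to an object of $\cC$. Hence a diagram which takes the value $\infty$ has colimit $\infty$, and $\chi$ preserves this colimit. Let $D$ be a diagram in $\cC$ and let $c$ be its colimit in $\cC^\rhd$. Then $D$ has a cocone in $\cC$ if and only if $c\neq\infty$, and in that case $c$ is also a colimit in $\cC$. Moreover, $\chi$ preserves this colimit if and only if $c\neq\infty$.
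\end{proof}

\section{The monoid of injections}\label{sec:inj}

In this section we give an explicit counterexample. Let $M$ be the monoid of injective maps $\NN\to\NN$, considered as a category with one object.

\begin{prop}\label{prop:inj}
The category $M\op$ is sifted.
\end{prop}
\begin{proof}
We have to show that the category of spans in $M$ is weakly contractible. Sending a span $(f,g)$ to the image of $(f,g)\colon\NN\to\NN\times\NN$ gives an equivalence to the poset $\mathcal P$ of those infinite subsets of $\NN\times\NN$ on which both projections are injective.

Let $Z_1,\dots,Z_k\in\mathcal P$ with $k\geq1$. We run through $Z_1,\dots,Z_k$ periodically, and at each step we choose a point of the current set which shares no row and no column with the points chosen before. This is possible, since each $Z_i$ is infinite and meets every row and every column at most once. The chosen points form an element $S\in\mathcal P$ such that all $Z_i\cap S$ are infinite. The inequalities
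\[
Z_i\supseteq Z_i\cap S\subseteq S
\]
define natural transformations which connect the inclusion $\{Z_1,\dots,Z_k\}\to\mathcal P$ to a constant functor (a conical contraction as in \cite[\S1]{Qui}). Thus $\mathcal P$ is non-empty and every finite subposet is null-homotopic in it.
\end{proof}

\begin{thm}\label{thm:rings}
Let $\cC$ be the category of non-zero commutative rings and surjective homomorphisms.
\begin{enumerate}
\item The category $\cC$ has filtered colimits and geometric realizations, but it does not have all colimits of the sifted shape $M\op$.
\item The category $\cC^\rhd$ has all connected colimits. The functor $\chi\colon\cC^\rhd\to[1]$ preserves filtered colimits and geometric realizations, but not colimits of shape $M\op$.
\end{enumerate}
\end{thm}
\begin{proof}
The category $\cC^\rhd$ is equivalent to the category of all commutative rings and surjections, with $\infty$ corresponding to the zero ring. Let $D$ be a connected diagram of surjections and let $L$ be its colimit in the category of commutative rings and all homomorphisms. The maps $D(j)\to L$ all have the same image, and these images generate $L$, so the maps are surjective. Every cocone of surjections induces a surjection out of $L$. Hence $L$ is a colimit in $\cC^\rhd$, and Proposition~\ref{prop:test} applies.

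A filtered colimit of non-zero rings is non-zero. If $D$ is a simplicial object in $\cC$, then the degeneracy $D_0\to D_n$ is surjective and split injective. The inverses of these isomorphisms form a cocone on $D$.

Finally, let $R$ be the ring of sequences in $\mathbb F_2$ modulo the ideal of sequences of finite support. An injection $f\in M$ induces the surjection $f^\ast\colon R\to R$, $x\mapsto x\circ f$, and this defines a diagram $M\op\to\cC$. Let $e\in R$ be the class of the characteristic function of the even numbers, and put $f(n)=2n$ and $g(n)=2n+1$. Every cocone $\varphi\colon R\to R'$ satisfies
\[
1=\varphi(f^\ast e)=\varphi(e)=\varphi(g^\ast e)=0.
\]
So this diagram has no cocone in $\cC$.
\end{proof}

\begin{rmk}
Since sifted colimits of spaces commute with binary products, a sifted colimit of empty or contractible spaces is again empty or contractible. The target $[1]$ of $\chi$ can hence be replaced by the $\infty$-category of spaces.
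\end{rmk}

\section{Sifted colimits in derivators}\label{sec:der}

For comparison, we show in this section that the theorem of Joyal and Lurie extends to all derivators, whether or not they come from $\infty$-categories. The argument is a form of the usual bar construction and shows where coproducts enter. It is not needed later.

Final functors of ordinary categories are homotopy final for every derivator \cite[\S3]{GPS}. We use the following properties of a morphism of derivators $F$ from \cite[\S3, \S5]{Gro}.
\begin{itemize}
\item[(a)] If $F$ preserves colimits of shape $(p/b)$ for all $b$, then it preserves left Kan extensions along $p$.
\item[(b)] The functors along which $F$ preserves left Kan extensions are closed under composition.
\item[(c)] If $u\colon A\to B$ is homotopy final and $F$ preserves colimits of shape $A$, then it preserves colimits of shape $B$. The converse holds if $u^\ast$ is essentially surjective in every derivator, for instance if $u$ is fully faithful.
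\end{itemize}

\begin{prop}
A morphism of derivators $F$ which preserves filtered colimits and geometric realizations preserves colimits of shape $K$ for every sifted category $K$.
\end{prop}
\begin{proof}
Let $K^\sqcup$ be a small version of the free completion of $K$ under finite coproducts. Its objects are finite families $b=(a_1,\dots,a_r)$ of objects of $K$. The embedding $K\to K^\sqcup$ is final, because all diagonals $K\to K^r$ are final. By (c) it suffices to treat the shape $K^\sqcup$.

Let $p\colon E\to\Delta\op$ be the opfibration whose fiber over $[n]$ is the directed poset of finite sets $T$ of $n$-simplices of $K$, with transition maps given by images. The inclusion of this fiber into $(p/[n])$ is a right adjoint and hence final. By (a), (b), and (c), $F$ preserves colimits of shape $E$.

Define $v\colon E\to K^\sqcup$ by $v([n],T)=(\sigma(0))_{\sigma\in T}$. For $b$ as above, $(b/v)\to\Delta\op$ is an opfibration. Its fiber over $[n]$ is the category of elements of a directed system of sets, and so is weakly equivalent to the colimit of this system. That colimit is the set of $n$-simplices of $\prod_i(a_i/K)$. By Thomason's theorem \cite{Tho}, $(b/v)$ is weakly equivalent to this product, which is contractible. Thus $v$ is final, and (c) concludes the proof.
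\end{proof}

\begin{warn}
By this proposition and Theorem~\ref{thm:rings}, the closure of a class of shapes cannot be determined by looking only at derivators or at cocomplete $\infty$-categories.
\end{warn}

\section{Cells with long collars}\label{sec:cells}

In this section we describe how to kill a homotopy class in a category of spans in such a way that small diagrams are not affected. The sifted categories of \S\ref{sec:lower} are the opposites of categories built from such steps.

For a finite poset $P$ let $\Sd P$ be the poset of non-empty chains, ordered by inclusion. Passing to largest elements $N$ times gives a weak homotopy equivalence $\ell\colon\Sd^NP\to P$. We recall a consequence of the work of Kan \cite{Kan}.

\begin{lem}\label{lem:kan}
Let $X$ be a simplicial set.
\begin{enumerate}
\item If $X$ is non-empty and every map from a finite poset to $X$ is null-homotopic on geometric realizations, then $X$ is weakly contractible.
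\item If $X$ is weakly contractible and $\delta\colon P\to X$ is a map from a finite poset, then $\delta\ell\colon\Sd^NP\to X$ extends to $\Sd^N(P^\rhd)$ for all sufficiently large $N$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $X\to\Ex^\infty X$ is a weak equivalence to a Kan complex, and a map from a finite simplicial set to $\Ex^\infty X$ factors through $\Ex^NX$ for all large $N$. By adjunction, every homotopy class is represented on an iterated subdivision of the boundary of a simplex, which gives (i). For (ii), extend $P\to\Ex^\infty X$ over $P^\rhd$ and pass to adjoints.
\end{proof}

A finite category is \textbf{direct} if it has no cycles of non-identity morphisms; in particular, all its endomorphisms are identities. An object is \textbf{weakly initial} if it admits a morphism to every object. By a \textbf{basic diagram} we mean a cospan or a parallel pair.

\begin{defn}
\begin{enumerate}
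\item A category is \textbf{admissible} if all morphisms are monomorphisms and every basic diagram which has a cone has a limit.
\item A full embedding $A\subseteq A'$ is \textbf{exact} if every basic diagram in $A$ which has a cone in $A'$ has a limit in $A$, and this is also a limit in $A'$.
\end{enumerate}
\end{defn}

Exact embeddings are closed under composition.

\begin{con}
Let $A$ be a category, let $Q$ be a poset, and let $q\mapsto H_q$ be a functor $Q\op\to\Fun(A,\mathrm{Set})$. The \textbf{collage} $A'$ has $A$ and $Q$ as disjoint full subcategories which together contain all objects. For $q\in Q$ and $c\in A$ we put $A'(q,c)=H_q(c)$ and $A'(c,q)=\emptyset$. For $s\in H_q(c)$ and $q'\leq q$ we write $s|q'\in H_{q'}(c)$ for the restriction.
\end{con}

\begin{lem}\label{lem:collage}
Assume that $A$ is admissible, that each $H_q$ is a coproduct of functors of the form $A(x,-)$, and that any two elements of $Q$ with a common lower bound have a meet. Assume also that for all $s,t\in H_q(c)$ and $m\colon d\to c$ in $A$ each of the sets
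\begin{equation}\label{eq:sets}
\{q'\leq q : s|q'=t|q'\}\qquad\text{and}\qquad\{q'\leq q : s|q'\text{ factors through }m\}
\end{equation}
is empty or has a largest element. Then $A'$ is admissible and $A\subseteq A'$ is exact.
\end{lem}
\begin{proof}
There is at most one morphism from any object to an object of $Q$, so morphisms with source in $Q$ are monomorphisms. Morphisms of $A$ remain monomorphisms, since each $H_q$ sends them to injections.

Coproducts of sets commute with connected limits. Hence, if a basic diagram in $A$ has a cone with vertex $q\in Q$, then it has a cone in $A$. It then has a limit in $A$, and all $H_q$ preserve this limit. So the embedding is exact.

It remains to treat basic diagrams which involve an object of $Q$. All cones on them have their vertex in $Q$. For a parallel pair $q\rightrightarrows c$ or a cospan $q\to c\leftarrow d$ with $c,d\in A$, the cones form one of the sets \eqref{eq:sets}, and its largest element is a limit. Parallel morphisms in $Q$ are equal. If a cospan $q\to x\leftarrow q'$ with $x\in A'$ has a cone, then its cones are those of the parallel pair $q\wedge q'\rightrightarrows x$, which was just considered.
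\end{proof}

\begin{eg}\label{eg:plus}
Take $Q=\{\bot\}$ and $H_\bot=\coprod_{x\in A}A(x,-)$. We denote this collage by $A^+$. The object $\bot$ is weakly initial, and Lemma~\ref{lem:collage} applies whenever $A$ is admissible.
\end{eg}

In the following, $I$ is one of the discrete categories $\emptyset$ and $\{1,2\}$. For a family $a=(a_i)_{i\in I}$ of objects in an $\infty$-category $X$ we write $X_{/a}$ for the slice over it. This is $X$ if $I=\emptyset$, and the $\infty$-category of spans with ends $a_1,a_2$ otherwise. A map $P\to X_{/a}$ is the same as a map from the join $P\star I$ to $X$ which extends $a$.

\begin{defn}
A \textbf{datum} in a category $A$ consists of such a family $a$, a possibly empty finite poset $P$, and a functor $\delta\colon P\to A_{/a}$. We write $\pi\colon P\to A$ for the underlying functor and $\lambda_i(p)\colon\pi(p)\to a_i$ for the structure maps.
\end{defn}

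\begin{con}\label{con:cell}
Let $\delta$ be a datum in $A$ and let $N\geq1$. Let $Z$ be the zigzag poset on $\{0,\dots,2N+1\}$ in which each odd number lies below its even neighbors,
\[
0\leftarrow1\to2\leftarrow3\to\dots\to2N\leftarrow2N+1.
\]
Consider the downward closed subposet
\[
W=(\Sd^NP\times Z)\cup(\Sd^N(P^\rhd)\times\{2N+1\})\ \subseteq\ \Sd^N(P^\rhd)\times Z,
\]
a subdivided cone with a collar. We call the second coordinate the \textbf{level}, and we let $Q\subseteq W$ be the part of positive level. For $q=(\sigma,j)\in Q$ put
\[
H_q=\begin{cases}A(\pi\ell\sigma,-)&\text{if }j=1,\\ \coprod_{i\in I}A(a_i,-)&\text{if }j\geq2.\end{cases}
\]
For $q'=(\sigma',j')\leq q$ we define the restriction $H_q\to H_{q'}$ as follows. It is the identity if $j,j'\geq2$. It is precomposition with $\pi(\ell\sigma'\leq\ell\sigma)$ if $j=j'=1$. It is precomposition with the $\lambda_i(\ell\sigma')$ if $j=2$ and $j'=1$. These are all cases, and the naturality of the $\lambda_i$ makes $H$ a functor. Let $A'$ be its collage, and put
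\[
A[\delta,N]=(A')^+.
\]

There is a functor $f\colon W\star I\to A'$ which is the identity on $Q$ and is given by $\delta\ell$ on $(\Sd^NP\times\{0\})\star I$. It sends $(\sigma,1)\leq(\sigma,0)$ to the identity of $\pi\ell\sigma$, regarded as an element of $H_{(\sigma,1)}(\pi\ell\sigma)$. For $q$ of level at least $2$, it sends $q\leq i$ to the identity of $a_i$ in the $i$-th summand of $H_q(a_i)$.
\end{con}

\begin{prop}\label{prop:cell}
Let $A$ be a finite, direct, admissible category with a weakly initial object, let $\delta$ be a datum in $A$, and let $N\geq1$.
\begin{enumerate}
\item The category $A[\delta,N]$ has the same four properties, and $A\subseteq A[\delta,N]$ is exact.
\item The map $\delta\colon P\to A[\delta,N]_{/a}$ is null-homotopic.
\item Every set of at most $N$ morphisms of $A[\delta,N]$ is contained in a subcategory $B\supseteq A$ which admits a retraction $\rho\colon B\to A$.
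\end{enumerate}
\end{prop}
\begin{proof}
The category $A[\delta,N]$ is clearly finite and direct. By Example~\ref{eg:plus}, for (i) it suffices to verify the assumptions of Lemma~\ref{lem:collage} for $A'$. Meets of pairs with a common lower bound exist in posets of chains and in zigzags. Hence they exist in $Q$, which is downward closed in a product of two such posets.

Let $U$ be one of the sets \eqref{eq:sets} for $q=(\sigma,j)$, and assume that it is non-empty. Whether $q'$ lies in $U$ depends only on the map $H_q\to H_{q'}$. If $U$ contains some $q'$ of level at least $2$, then this map is the identity and $q\in U$. Otherwise all elements of $U$ have the form $(\tau,1)$, where $\tau$ is a subchain of the chain $\sigma$ in $\Sd^{N-1}P$. The map $H_q\to H_{(\tau,1)}$ depends only on the largest element of $\tau$. The union of all $\tau$ with $(\tau,1)\in U$ is a subchain of $\sigma$ with the same largest element as one of them. It therefore gives a largest element of $U$.

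For (ii), the functor $f$ extends $\delta\ell$ from level $0$ to a functor $W\to A'_{/a}$. The inclusion of level $0$ into $W$ is null-homotopic: the zigzag connects it to a map which factors through the weakly contractible poset $\Sd^N(P^\rhd)$. Since $\ell$ is a weak equivalence, (ii) follows.

We turn to (iii). Every morphism of $(A')^+$ other than the identity of $\bot$ is a morphism $x\to y$ of $A'$, or is a morphism $\bot\to y$ indexed by such an $x\to y$. The given morphisms involve at most $2N$ objects $x,y$ in this way. So some level $k\in\{1,\dots,2N+1\}$ contains none of them. Let $A''\subseteq A'$ be the full subcategory obtained by removing this level. Then $B=(A'')^+$ is a subcategory of $(A')^+$ which contains $A$ and the given morphisms.

Choose a weakly initial object $w\in A$ and morphisms $\mu_i\colon w\to a_i$. There are no morphisms between the levels less than $k$ and those greater than $k$. On the former we define $\rho$ to be the functor $(\sigma,j)\mapsto\pi\ell\sigma$, and on the latter we let it be constant with value $w$. For $q=(\sigma,j)$ and $c\in A$ we define $\rho\colon H_q(c)\to A(\rho q,c)$ to be the identity if $j=1$, precomposition with the $\lambda_i(\ell\sigma)$ if $1<j<k$, and precomposition with the $\mu_i$ if $j>k$. By the naturality of the $\lambda_i$, this gives a retraction $A''\to A$. It extends to $B$ by setting $\rho(\bot)=w$ and choosing a morphism $w\to\rho(x)$ for each $x\in A''$.
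\end{proof}

\section{A family of sifted categories}\label{sec:lower}

In this section we associate a countable sifted category $K_\nu$ to every sequence $\nu=(\nu_0,\nu_1,\dots)$ of positive integers. We show that a given small supply of sifted shapes fails to generate $K_\nu$ for suitable $\nu$. Let $\Sigma$ be the countable set of finite sequences of positive integers, and write $\nu|n=(\nu_0,\dots,\nu_{n-1})\in\Sigma$.

\begin{con}\label{con:tower}
Let $m(n),k(n),e(n)$ be the exponents of $2,3,5$ in $n+1$. Every triple of natural numbers occurs in this way, and $m(n)\leq n$.

We define categories $A_s$ for $s\in\Sigma$ by recursion on the length of $s$. For the empty sequence we take the category with two objects and two parallel non-identity morphisms. It is finite, direct, and admissible, and it has a weakly initial object. Once $A_s$ is defined, we fix an enumeration by $\NN$ of all data in $A_s$, up to isomorphism of the indexing poset. If $s$ has length $n$, let $\delta_s$ be the $k(n)$-th datum in $A_{s|m(n)}$, regarded as a datum in $A_s$. For $N\geq1$ we put
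\[
A_{(s,N)}=A_s[\delta_s,N].
\]
Finally, we define $A_\nu=\bigcup_nA_{\nu|n}$, $K_s=A_s\op$, and $K_\nu=A_\nu\op$.
\end{con}

We use the following standard fact about ind-objects \cite[Thm.~6.4.3]{KS}. If $L$ is a finite direct category, then every diagram $L\to\Ind(K)$ is a filtered colimit of diagrams $L\to K$. Moreover, a natural transformation from a diagram $L\to K$ to a filtered colimit of diagrams in $\Ind(K)$ factors through one of its terms, since finite limits of sets commute with filtered colimits.

\begin{prop}\label{prop:tower}
Let $K=K_\nu$ and $\cC=\Ind(K)$.
\begin{enumerate}
\item The category $K$ is countable and sifted.
\item The category $\cC^\rhd$ has all connected colimits.
\item The embedding $K\to\cC$ has no cocone in $\cC$.
\end{enumerate}
\end{prop}
\begin{proof}
The category $A_\nu$ is a countable union of finite categories. Its categories of spans are non-empty, because each $A_{\nu|n}$ has a weakly initial object. A functor from a finite poset to a category of spans is a datum in some $A_{\nu|m}$, and so it occurs as $\delta_{\nu|n}$ for some $n$. Hence (i) follows from Proposition~\ref{prop:cell}(ii) and Lemma~\ref{lem:kan}(i).

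By Proposition~\ref{prop:cell}(i), the category $A_\nu$ is admissible and all $A_{\nu|n}\subseteq A_\nu$ are exact. In particular, the parallel pair from which we started has no cocone in $K$. Every cocone on it in $\Ind(K)$ would factor through one in $K$, and this proves (iii).

Admissibility implies that $K^\rhd$ has pushouts and coequalizers, the colimit being $\infty$ if there is no cocone in $K$. The embedding $K^\rhd\to\Ind(K^\rhd)$ preserves them. By the fact recalled above, $\Ind(K^\rhd)$ then has pushouts and coequalizers too. These give colimits over finite connected graphs, by adding one edge at a time, and together with filtered colimits they give all connected colimits. Finally, $\Ind(K^\rhd)\simeq\Ind(K)^\rhd$. Indeed, a filtered diagram which takes the value $\infty$ defines the terminal ind-object $\infty$, and there is no morphism from $\infty$ to an object of $\Ind(K)$.
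\end{proof}

Our next goal is to show that diagrams of prescribed sifted shapes do have cocones in $\cC$. We begin with diagrams in finite direct categories.

\begin{lem}\label{lem:finite}
Let $J$ be $1$-sifted and let $B$ be a finite direct category.
\begin{enumerate}
\item Every diagram $D\colon J\to B$ has a cocone.
\item Assume that $J$ is the directed union of its finite subcategories, and let $L_0$ be one of them. There is a finite subcategory $L\supseteq L_0$ such that for every $\psi\colon L\to B$ the restriction $\psi|L_0$ has a cocone.
\end{enumerate}
\end{lem}
\begin{proof}
The existence of morphisms defines a partial order on the objects of $B$. Choose $x\in J$ such that $D(x)$ is maximal among the values of $D$. Then $D$ sends every morphism with source $x$ to an identity. For $y\in J$ choose a cospan $y\xrightarrow{\alpha}z\leftarrow x$ and put $c_y=D(\alpha)\colon D(y)\to D(x)$. Every morphism between two such cospans is sent to an identity. Since the category of cospans is connected, $c_y$ is independent of the choice. It follows that the $c_y$ form a cocone.

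Suppose that (ii) fails. Then for each finite $L\supseteq L_0$ the set of all $\psi\colon L\to B$ such that $\psi|L_0$ has no cocone is finite and non-empty. These sets form a cofiltered system, whose limit is therefore non-empty. An element of the limit contradicts (i).
\end{proof}

\begin{lem}\label{lem:escape}
Given fewer than $\fd$ functions $g_\alpha\colon\Sigma\to\NN$, there is a strictly increasing sequence $\nu$ such that for each $\alpha$ we have $\nu_n\geq g_\alpha(\nu|n)$ for infinitely many $n$.
\end{lem}
\begin{proof}
Let $h_\alpha(m)$ be the maximum of $m$ and all $g_\alpha(s)$ where $s$ has length and entries at most $m$. This is a non-decreasing function, and we write $h_\alpha^n$ for its $n$-th iterate. By the definition of $\fd$, there is a sequence $\nu$ which is not eventually bounded by any of the functions $n\mapsto h_\alpha^n(n)$. After enlarging it, we can assume that $\nu$ is positive and strictly increasing. Then $\nu_{n-1}\geq n$, and so $g_\alpha(\nu|n)\leq h_\alpha(\nu_{n-1})$ for $n\geq1$. If we had $\nu_n<g_\alpha(\nu|n)$ for all $n>n_0$, then
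\[
\nu_n\leq h_\alpha^{n-n_0}(\nu_{n_0})\leq h_\alpha^n(n)\qquad\text{for all }n\geq\nu_{n_0},
\]
contrary to the choice of $\nu$.
\end{proof}

\begin{thm}\label{thm:lower}
Let $\Phi$ be a set of $1$-sifted categories with fewer than $\fd$ morphisms in total. There is a sequence $\nu$ such that $\cC=\Ind(K_\nu)$ has the following properties.
\begin{enumerate}
\item The category $\cC$ has filtered colimits and colimits of all shapes in $\Phi$, but not all colimits of shape $K_\nu$.
\item The category $\cC^\rhd$ has all connected colimits. The functor $\chi\colon\cC^\rhd\to[1]$ preserves filtered colimits and colimits of all shapes in $\Phi$, but not colimits of shape $K_\nu$.
\end{enumerate}
\end{thm}
\begin{proof}
By Propositions~\ref{prop:test} and~\ref{prop:tower}, it suffices to find $\nu$ such that every diagram $J\to\cC$ with $J\in\Phi$ has a cocone.

We first remove cycles from $J$. Let $J'\subseteq J\times(\NN,\leq)$ consist of all identities and all morphisms which strictly increase the second coordinate. A cocone on $J'\to J\to\cC$ has components independent of the second coordinate and so gives a cocone on $J\to\cC$. Moreover, $J'$ is $1$-sifted. In fact, fix two objects of $J'$. Cospans on their images in $J$, and morphisms of such cospans, lift to $J'$ if we choose the second coordinates large enough. Any two lifts of one cospan map to a third one. Since $\fd$ is uncountable, we can replace each $J$ by $J'$. Then $J$ is the directed union of its finite connected subcategories, and all its finite subcategories are direct.

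Let $J\in\Phi$, let $L_0\subseteq J$ be a finite connected subcategory, and let $s\in\Sigma$. Choose $L=L(J,L_0,s)$ as in Lemma~\ref{lem:finite}(ii) for $B=K_s$. Let $g_{J,L_0}(s)$ be the number of morphisms of $L$ plus the number of objects of $L_0$. There are fewer than $\fd$ pairs $(J,L_0)$, and we choose $\nu$ for these functions according to Lemma~\ref{lem:escape}.

Let $D\colon J\to\cC$ be a diagram. Its colimit in $\cC^\rhd$ is a filtered colimit of the colimits of the restrictions $D|L_0$. Each $D|L_0$ is in turn a filtered colimit of diagrams in $K_\nu$. As $\cC$ is closed under filtered colimits in $\cC^\rhd$, it is enough to prove the following claim: every diagram $\varphi\colon L_0\to K_\nu$ which admits a natural transformation $\varphi\to D|L_0$ has a cocone in $K_\nu$.

Choose $n$ such that $\varphi$ takes values in $K_{\nu|n}$ and $\nu_n\geq g_{J,L_0}(\nu|n)$, and put $L=L(J,L_0,\nu|n)$. Writing $D|L$ as a filtered colimit of diagrams in $K_\nu$, we obtain
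\[
\psi\colon L\to K_\nu\qquad\text{and}\qquad\eta\colon\varphi\to\psi|L_0.
\]
Both lie in $K_{\nu|m}$ for some $m\geq n$. Together they consist of at most $\nu_n$ morphisms. If $m>n$, then $\nu_n\leq\nu_{m-1}$, so Proposition~\ref{prop:cell}(iii) gives a retraction onto $K_{\nu|(m-1)}$ which is defined on all these morphisms. It fixes $\varphi$, and it therefore turns $(\psi,\eta)$ into a pair of the same kind in $K_{\nu|(m-1)}$. Repeating this, we can assume that $m=n$. Now $\psi|L_0$ has a cocone by the choice of $L$, and composition with $\eta$ gives a cocone on $\varphi$.
\end{proof}

\section{Final functors to countable sifted $\infty$-categories}\label{sec:final}

In this section we show that the categories $K_\nu$ account for all countable sifted shapes. To define functors from them to $\infty$-categories, we first check that our collages are homotopy pushouts. Recall that a \textbf{cosieve} is a full subcategory which contains the target of a morphism whenever it contains the source.

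\begin{lem}\label{lem:glue}
Let $S\subseteq T$ and $A\subseteq A'$ be cosieves in small categories. Let $f\colon T\to A'$ be a functor which maps $S$ to $A$ and identifies the two complements, both denoted by $Q$. Assume that $(q/S)\to(q/A)$ is initial for all $q\in Q$. Let $X$ be a small $\infty$-category, and let $u\colon A\to X$ and $V\colon T\to X$ be functors with $V|S=uf|S$. Then $u$ extends to a functor $u'\colon A'\to X$ such that $u'f$ is equivalent to $V$ relative to $S$.
\end{lem}
\begin{proof}
Embed $X$ fully faithfully in a complete $\infty$-category $Y$. Let $i\colon Q\to A'$ and $j\colon A\to A'$ be the inclusions. The right Kan extension $i_\ast$ is extension by terminal objects, and every $F\colon A'\to Y$ is the pullback of
\[
i_\ast i^\ast F\longrightarrow i_\ast i^\ast j_\ast j^\ast F\longleftarrow j_\ast j^\ast F.
\]
This recollement identifies $\Fun(A',Y)$ with the $\infty$-category of triples consisting of $G\colon A\to Y$, $G'\colon Q\to Y$, and a transformation $G'\to(j_\ast G)|Q$; see \cite[\S A.8]{HA}. There is the same description of $\Fun(T,Y)$. Restriction along $f$ replaces $G$ by $Gf|S$ and composes the transformation with the canonical mate. The components of this mate are the maps $\lim_{(q/A)}G\to\lim_{(q/S)}Gf$, which are invertible by assumption. Hence
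\[
\Fun(A',Y)\to\Fun(A,Y)\times_{\Fun(S,Y)}\Fun(T,Y)
\]
is an equivalence. Since every object of $A'$ lies in $A$ or in $f(T)$, the same holds for $X$ in place of $Y$. The restrictions along $A\subseteq A'$ and $S\subseteq T$ are categorical fibrations, so their fibers over $u$ and over $uf|S$ are equivalent.
\end{proof}

\begin{cor}\label{cor:extend}
Let $X$ be a small $\infty$-category such that $X\op$ is sifted. Let $A$ be a finite category, let $u\colon A\to X$ be a functor, and let $\delta\colon P\to A_{/a}$ be a datum.
\begin{enumerate}
\item For all sufficiently large $N$, the functor $u$ extends to $A[\delta,N]$.
\item Suppose that $I=\emptyset$ and that $\widetilde\delta\colon P\to X_{/x}$ is a lift of $u\delta$ for some $x\in X$. For all sufficiently large $N$, the extension can be chosen such that $A[\delta,N]\times_XX_{/x}$ is non-empty and the map $(\delta,\widetilde\delta)$ from $P$ to it is null-homotopic.
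\end{enumerate}
\end{cor}
\begin{proof}
We use the notation of Construction~\ref{con:cell}. Lemma~\ref{lem:glue} applies to $f\colon T=W\star I\to A'$ and $S=(\Sd^NP\times\{0\})\star I$. In fact, if $q=(\sigma,1)$, then $(q/S)$ has the initial object $(\sigma,0)$, which is sent to an initial object of $(q/A)$. If $q$ has level at least $2$, then $(q/S)=I$, and the functor picks an initial object in each component of $(q/A)=\coprod_i(a_i/A)$.

The slice $X_{/u(a)}$ is weakly contractible. For large $N$, Lemma~\ref{lem:kan}(ii) extends $u\delta\ell$ to a map $v\colon\Sd^N(P^\rhd)\to X_{/u(a)}$. Its composite with the projection $W\to\Sd^N(P^\rhd)$ corresponds to a functor $V\colon T\to X$ which agrees with $uf$ on $S$. We obtain an extension $u'\colon A'\to X$.

In case (ii) we make a particular choice of $v$. Since $X_{/x}$ is weakly contractible, for large $N$ we can extend $\widetilde\delta\ell$ to a map $\Sd^N(P^\rhd)\to X_{/x}$, and we let $v$ be its composite with the projection to $X$. Then $V\colon W\to X$ has a lift to $X_{/x}$ which is $\widetilde\delta\ell$ on level $0$. As $X_{/x}\to X$ is a right fibration and $u'f\simeq V$ relative to level $0$, the same is true for $u'f$. Thus $(\delta,\widetilde\delta)\ell$ extends to a map $W\to A'\times_XX_{/x}$. The poset $W$ is non-empty and level $0$ is null-homotopic in it, which gives both assertions of (ii).

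It remains in both cases to extend $u'$ to $(A')^+$. We apply Lemma~\ref{lem:glue} once more, with $S$ the discrete category of objects of $A'$ and $T$ obtained from it by adjoining an initial object $\bot$. The assumption holds because $(\bot/A')=\coprod_y(y/A')$. The required functor $V$ is a cone on a finite family of objects of $X$. It exists since $X$ is non-empty and any two objects of $X$ are the ends of a span.
\end{proof}

\begin{thm}\label{thm:upper}
Let $J$ be a countable sifted $\infty$-category. There is a function $g\colon\Sigma\to\NN$ with the following property. If $\nu_n\geq g(\nu|n)$ for all $n$, then there is a final functor $K_\nu\to J$.
\end{thm}
\begin{proof}
Put $X=J\op$. By recursion on the length, we declare certain $s\in\Sigma$ to be \emph{allowed}, and for these we define a functor $u_s\colon A_s\to X$ and a number $g(s)$. The empty sequence is allowed, with any constant functor. Whenever $u_s$ has been defined, and for every datum $\delta$ in $A_s$ with $I=\emptyset$, we consider the set of pairs $(x,\widetilde\delta)$ as in Corollary~\ref{cor:extend}(ii). This set is countable. If it is non-empty, we fix an enumeration of it by $\NN$, with repetitions permitted.

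Let $s$ be allowed and of length $n$. The datum $\delta_s$ comes from $A_{s|m(n)}$. If at that stage we fixed an enumeration for it, we apply Corollary~\ref{cor:extend}(ii) to the $e(n)$-th pair. Otherwise we apply Corollary~\ref{cor:extend}(i). In both cases we obtain a number $g(s)\geq1$ and, for each $N\geq g(s)$, an extension $u_{(s,N)}$ of $u_s$. These sequences $(s,N)$ are declared to be allowed. For sequences which are not allowed we put $g(s)=1$.

If $\nu_n\geq g(\nu|n)$ for all $n$, then all $\nu|n$ are allowed, and the $u_{\nu|n}$ define a functor $u\colon A_\nu\to X$. Let $x\in X$. A map $(\delta,\widetilde\delta)$ from a finite poset $P$ to $A_\nu\times_XX_{/x}$ takes values over some $A_{\nu|m}$. Say that $\delta$ is the $k$-th datum in $A_{\nu|m}$ and that $(x,\widetilde\delta)$ is the $e$-th pair for it. There is an $n$ with $(m(n),k(n),e(n))=(m,k,e)$, and the map becomes null-homotopic over $A_{\nu|(n+1)}$. The case $P=\emptyset$ shows that $A_\nu\times_XX_{/x}$ is non-empty. By Lemma~\ref{lem:kan}(i) it is weakly contractible, so $u\op\colon K_\nu\to J$ is final.
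\end{proof}

\section{The number of generators of sifted colimits}\label{sec:main}

We now combine the two bounds. Let us call a set of small sifted $\infty$-categories \textbf{sufficient} if, together with the filtered categories, it generates every small sifted $\infty$-category.

\begin{thm}\label{thm:main}
The least size of a sufficient set of sifted $\infty$-categories is the dominating number $\fd$. More precisely, the following statements hold.
\begin{enumerate}
\item No set of size less than $\fd$ is sufficient. Both existence and preservation of colimits fail already for a countable sifted shape and for ordinary categories.
\item There is a sufficient set consisting of $\fd$ countable ordinary categories.
\item There is a sufficient set consisting of a single ordinary category of size $\fd$.
\end{enumerate}
\end{thm}
\begin{proof}
For (i) we apply Theorem~\ref{thm:lower} to the homotopy categories of the given shapes.

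Since $\Sigma$ is countably infinite, there is a set $\mathcal F$ of $\fd$ positive functions on $\Sigma$ such that every function $\Sigma\to\NN$ is bounded \emph{everywhere} by a member of $\mathcal F$. To obtain it, close a dominating family under changes of finitely many values. For $h\in\mathcal F$ define $\nu$ recursively by $\nu_n=h(\nu|n)$, and put $K(h)=K_\nu$. By Theorem~\ref{thm:upper}, every countable sifted $\infty$-category receives a final functor from some $K(h)$. Lemmas~\ref{lem:closure} and~\ref{lem:countable} show that the $K(h)$ form a sufficient set. It has at most $\fd$ members, and exactly $\fd$ by (i). This proves (ii).

For (iii), choose an object in each $K(h)$. Let $K\subseteq\prod_{h\in\mathcal F}K(h)$ consist of those objects and morphisms which are the chosen object or its identity in all but finitely many coordinates. It has size at most $\fd$ and is a directed union of finite products of the $K(h)$. Categories of cospans commute with finite products and with directed unions, so $K$ is sifted. For each $h$ we have $K\cong K(h)\times K'$, where $K'$ is sifted for the same reason and hence weakly contractible. Thus the projections $K\to K(h)$ are final, and $\{K\}$ is sufficient by Lemma~\ref{lem:closure}(i). By part (i) its size is exactly $\fd$.
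\end{proof}

\begin{cor}
No countable set of countable sifted $\infty$-categories is sufficient. Whether $\aleph_1$ countable sifted $\infty$-categories can be sufficient is independent of the usual axioms of set theory.
\end{cor}
\begin{proof}
The cardinal $\fd$ is uncountable, and both $\fd=\aleph_1$ and $\fd>\aleph_1$ are relatively consistent \cite{Bla}.
\end{proof}

\begin{rmk}
Our counterexamples for preservation have all connected colimits, so pushouts in the domain are no substitute for coproducts. We do not decide whether pullbacks are a substitute, i.e., whether the theorem of Chen \cite{Chen} extends to $\infty$-categories.
\end{rmk}

\end{document}
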